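\documentclass[12pt,reqno,twoside]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage[left=.9in,top=.9in,right=.9in,bottom=.9in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bigo}{\mathcal O}
\newcommand{\I}{\mathcal I}
\newcommand{\Lp}{\mathcal P}
\newcommand{\inprod}[1]{\langle{#1}\rangle}
\newcommand{\dinprod}[1]{\langle\!\langle{#1}\rangle\!\rangle}
\newcommand{\varep}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\newtheorem{example}[theorem]{\bf Example}
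\numberwithin{equation}{section}

\title{\textbf{The sharp range and the optimal space for long-time asymptotic expansions of Navier-Stokes equations with decaying forces}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The three-dimensional Navier-Stokes equations are studied in periodic domains and in smooth bounded domains with the no-slip condition. The body force has an asymptotic expansion in negative powers of time in a Sobolev-Gevrey space $G_{\alpha,\sigma}$. Cao and Hoang proved, in the periodic case with $\alpha\ge1/2$, that every Leray-Hopf weak solution then has an expansion in $G_{\alpha+1-\rho,\sigma}$ for all $\rho\in(0,1)$. We find all the parameters for which this conclusion is true. In the periodic case they are $\alpha\ge-3/4$ if $\sigma=0$, and $\alpha\ge-5/4$ if $\sigma>0$. In the no-slip case they are $\sigma=0$ and $-3/4\le\alpha\le1/4$. Throughout this range, the expansion holds in a Besov-Gevrey space with exactly two more derivatives than the force. No smaller space is possible; in particular, one cannot take $\rho=0$. Furthermore, a solution has an expansion in that space if and only if the solution of the Stokes system has one.
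\end{abstract}

\section{Introduction}\label{intro}

A viscous, incompressible fluid in a bounded region comes to rest when the force acting on it dies out. For many classes of forces, the Navier-Stokes equations (NSE) describe this process to all orders, by an asymptotic expansion of the velocity as time tends to infinity. We ask how rough the force may be for such an expansion to exist, and in which space the expansion is valid.

The velocity $u(x,t)$ and the pressure $p(x,t)$ produced by a body force $f(x,t)$ satisfy
\begin{equation}\label{nse}
\partial_tu+(u\cdot\nabla)u-\nu\Delta u=-\nabla p+f,\qquad \dv u=0\qquad\text{in }\Omega\times(0,\infty).
\end{equation}
We treat two boundary conditions.
\begin{itemize}
\item[(P)] $\Omega=\R^3/(2\pi\Z)^3$, and $u$, $f$ have zero average.
\item[(D)] $\Omega\subset\R^3$ is a bounded, connected open set with $C^\infty$ boundary, and $u=0$ on $\partial\Omega$.
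\end{itemize}
The gradient part of $f$ is absorbed in the pressure. After a rescaling, both the viscosity $\nu$ and the first eigenvalue of the Stokes operator $A$ equal $1$. The Sobolev-Gevrey space $G_{\alpha,\sigma}$ has the norm $\|A^\alpha e^{\sigma A^{1/2}}u\|_{L^2}$; see Section \ref{prelim}.

\begin{definition}\label{expdef}
Let $X$ be a normed space, $\xi_n\in X$, and let $0<\gamma_1<\gamma_2<\cdots$ tend to infinity. We write $g(t)\sim\sum_{n=1}^\infty\xi_nt^{-\gamma_n}$ in $X$, and say that $g$ has a \emph{power expansion} in $X$, if $g(t)\in X$ for large $t$ and, for every $\lambda>0$,
\[
\Big\|g(t)-\sum_{\gamma_n<\lambda}\xi_nt^{-\gamma_n}\Big\|_X=\bigo(t^{-\lambda})\quad\text{as }t\to\infty.
\]
\end{definition}

The subject began with Foias and Saut \cite{FS}, who expanded the solutions in decaying exponentials when the force is potential. In case (P), Hoang and Martinez obtained that expansion in Gevrey spaces \cite{HM1}, and extended it to exponentially decaying forces \cite{HM2}. Power-decaying forces were treated by Cao and Hoang \cite{CH1}. Their main result, \cite[Theorem 4.3]{CH1}, gives the following statement in case (P), for $\alpha\ge1/2$ and $\sigma\ge0$, together with a recursive formula for the coefficients.

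\medskip\noindent
\textbf{Statement $\mathbf E(\alpha,\sigma)$.} \emph{If $f\in L^\infty_{\rm loc}([0,\infty),L^2)$ has a power expansion in $G_{\alpha,\sigma}$, then every Leray-Hopf weak solution has a power expansion in $G_{\alpha+1-\rho,\sigma}$ for all $\rho\in(0,1)$.}
\medskip

Later work enlarged the class of functions of time, to general decaying systems \cite{CH2}, complex powers of $e^t$, $t$ and iterated logarithms \cite{H1}, and subordinate variables \cite{H2}. These papers keep the periodic setting, the restriction $\alpha\ge1/2$ and the loss $\rho$. We determine how far each of the three can be removed. The answer is expressed by the following ranges.

\begin{definition}\label{admdef}
Let $\alpha\in\R$ and $\sigma\ge0$. Put $\alpha_*=-3/4$ if $\sigma=0$, and $\alpha_*=-5/4$ if $\sigma>0$. The pair $(\alpha,\sigma)$ is \emph{admissible} if
\[
\alpha\ge\alpha_*\quad\text{in case {\rm(P)}},\qquad\qquad \sigma=0\ \text{ and }\ \alpha_*\le\alpha\le1/4\quad\text{in case {\rm(D)}}.
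\]
It is \emph{strictly admissible} if, moreover, the inequalities on $\alpha$ are strict.
\end{definition}

Let $E_{\alpha,\sigma}$ be the Besov-type space obtained from $G_{\alpha,\sigma}$ by replacing the $\ell^2$-sum over dyadic frequency shells with a supremum. It contains $G_{\alpha,\sigma}$ and lies in $G_{\alpha-\rho,\sigma}$ for every $\rho>0$. Our results are the following.

\begin{enumerate}[label=\rm(\alph*)]
\item \emph{Statement $\mathbf E(\alpha,\sigma)$ is true if and only if $(\alpha,\sigma)$ is admissible} (Theorem \ref{range}). For $\sigma=0$, the expansion of the force is thus needed only in $H^{-3/2}$, instead of $H^1$. For $\sigma>0$, the threshold lies one full derivative below the scaling-critical one.

\item For admissible pairs, a power expansion of $f$ in $E_{\alpha,\sigma}$ gives a power expansion of every Leray-Hopf weak solution in $E_{\alpha+1,\sigma}$ (Theorem \ref{mainthm}). Compared with \cite{CH1}, the hypothesis is weaker and the conclusion is stronger, also when $\alpha\ge1/2$.

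\item No smaller space can replace $E_{\alpha+1,\sigma}$, even for forces that decay exponentially in $G_{\alpha,\sigma}$ (Corollary \ref{optimal}). In particular, $\rho=0$ is never allowed in $\mathbf E(\alpha,\sigma)$ for the class of forces considered here. For strictly admissible pairs it becomes allowed under a mild continuity condition in time (Corollary \ref{noloss}).

\item A Leray-Hopf weak solution has an expansion in $E_{\alpha+1,\sigma}$ if and only if the solution of the linear Stokes system has one (Theorem \ref{equiv}). This is proved for general systems of functions of time, which include logarithmic and oscillating ones.
\end{enumerate}

Several ingredients come from earlier work. The recursion for the coefficients is that of \cite{CH1}, and time-dependent Gevrey weights go back to Foias and Temam \cite{FT}. Maximal regularity with a supremum in time is classical in interpolation spaces \cite{DG}, and its failure in Hilbert spaces is also classical \cite{Ba}. Endpoint spaces were used for small solutions of the forced NSE in \cite{CP,Ya}, and the energy stability of such solutions is studied in \cite{BBIS,KPS}. For $\sigma>0$ we use that only nearly parallel frequencies interact. This gains half a derivative, which corresponds to the shift of Sobolev index in \cite{BdM}, and incompressibility gains another half. The counterexamples use Gavrilov's steady Euler flow \cite{Ga}, one step of the oscillatory construction of De Lellis and Sz\'ekelyhidi \cite{DS}, and an integral identity of the type in \cite{DoS}. Related negative results in the whole space, for supercritical initial data and for decaying forces in critical Besov spaces, are in \cite{Luo} and \cite{FuT}.

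The paper is organized as follows. Section \ref{prelim} contains the functional setting, the estimates for the bilinear form, and the linear theory. In Section \ref{decay}, we show that every Leray-Hopf weak solution eventually becomes small in $E_{\alpha+1,\sigma}$, and compare it with approximate solutions. The expansions are established in Section \ref{expsec}. Section \ref{optsec} proves that the space and the range are optimal.

\section{Preliminaries}\label{prelim}

\subsection{Background for NSE}

Consider the smooth divergence-free fields that have zero average in case (P), and compact support in case (D). Their closures in $L^2(\Omega)^3$ and $H^1(\Omega)^3$ are $H$ and $V$. We write $\inprod{\cdot,\cdot}$ and $|\cdot|$ for the inner product and norm of $L^2$, and set $\dinprod{u,v}=\inprod{\nabla u,\nabla v}$, $\|u\|=|\nabla u|$. Let $\Lp$ be the Leray projection and $A=-\Lp\Delta$. Recall that $\Lp$ is bounded on each $H^m(\Omega)^3$, and that $\mathcal D(A^\alpha)\subset H^{2\alpha}(\Omega)^3$ for $\alpha\ge0$; see \cite{CF,Te}.

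We work with formal series in the eigenfunctions of $A$. For $j\ge0$, let $\Delta_j$ be the spectral projection of $A$ on $[4^j,4^{j+1})$, and put $\Pi_J=\sum_{j\le J}\Delta_j$. For $\alpha\in\R$ and $\sigma\ge0$, the Banach spaces $G_{\alpha,\sigma}$ and $E_{\alpha,\sigma}$ are defined by the norms
\[
|u|_{\alpha,\sigma}=|A^\alpha e^{\sigma A^{1/2}}u|,\qquad [u]_{\alpha,\sigma}=\sup_{j\ge0}|\Delta_ju|_{\alpha,\sigma}.
\]
Thus $G_{0,0}=H$, $G_{1/2,0}=V$, $G_{-1/2,0}=V'$, and
\[
G_{\alpha,\sigma}\subsetneq E_{\alpha,\sigma}\subset G_{\alpha-\rho,\sigma}\qquad\forall\rho>0.
\]
If $(\alpha,\sigma)$ is admissible, then $E_{\alpha+1,\sigma}\subset E_{1/4,0}\subset H$, and the last embedding is compact. When complex fields occur, the spaces are complexified and the operators are extended linearly or bilinearly.

Let $b(u,v,w)=\int_\Omega((u\cdot\nabla)v)\cdot w\,dx$. For $u,v\in H$, the series $B(u,v)$ is defined by $\inprod{B(u,v),w}=-b(u,w,v)$ for all eigenfunctions $w$. Each of its coefficients is continuous on $H\times H$, and $B(u,v)=\Lp((u\cdot\nabla)v)$ for smooth $u,v\in V$. The system \eqref{nse} becomes
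\begin{equation}\label{fnse}
u'+Au+B(u,u)=f.
\end{equation}
Differential equations are understood coefficient by coefficient, with locally absolutely continuous coefficients. Hence $w'+Aw=g$ on $[T,\infty)$ is equivalent to
\[
w(t)=e^{-(t-T)A}w(T)+\I_Tg(t),\qquad\text{where}\quad \I_Tg(t)=\int_T^te^{-(t-\tau)A}g(\tau)\,d\tau.
\]
Bounds on forcing terms need to hold only for almost every $t$. Our standing assumption is

\medskip
\textbf{(A)} \emph{$f\in L^2_{\rm loc}([0,\infty),V')$.}
\medskip

\noindent Throughout, $y=\I_0f\in C([0,\infty),H)$ denotes the solution of the Stokes system
\[
y'+Ay=f,\qquad y(0)=0.
\]

\begin{definition}
A \emph{Leray-Hopf weak solution} on $[T,\infty)$ is a weakly continuous function $u:[T,\infty)\to H$ in $L^2_{\rm loc}([T,\infty),V)$ that solves \eqref{fnse} and satisfies
\begin{equation}\label{energy}
\frac12|u(t)|^2+\int_{t_0}^t\|u\|^2d\tau\le\frac12|u(t_0)|^2+\int_{t_0}^t\inprod{f,u}\,d\tau\qquad\forall t\ge t_0,
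\end{equation}
for $t_0=T$ and for almost every $t_0>T$. Any $t_0$ for which \eqref{energy} holds is called an \emph{energy time}. When $T$ is not mentioned, it is $0$.
\end{definition}

Under (A), such a solution exists for every initial value in $H$.

\subsection{Basic inequalities}

By real interpolation \cite{BL}, $E_{1/4,0}=(H,V)_{1/2,\infty}\subset(L^2,L^6)_{1/2,\infty}=L^{3,\infty}$. Also, $V\subset L^{6,2}$. H\"older's inequality in Lorentz spaces therefore gives $|z\otimes w|\le K_0[z]_{1/4,0}\|w\|$, and hence
\begin{equation}\label{tri}
|B(z,w)|_{-1/2,0}\le K_0[z]_{1/4,0}\|w\|,\qquad |b(v,w,z)|\le K_0[z]_{1/4,0}\|v\|\,\|w\|.
\end{equation}
The next lemma is the source of all the thresholds in Definition \ref{admdef}.

\begin{lemma}\label{dyadic}
Let $\sigma\ge0$ in case {\rm(P)}, and $\sigma=0$ in case {\rm(D)}. Suppose $u=\Delta_iu$, $v=\Delta_jv$ and $|u|_{0,\sigma}=|v|_{0,\sigma}=1$. Put $m=\min\{i,j\}$, $n=\max\{i,j\}$ and $\beta_l=|\Delta_lB(u,v)|_{0,\sigma}$.
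\begin{enumerate}[label=\rm(\roman*)]
\item One has $\beta_l\le C2^{l+\frac32\min\{m,l\}}$, with $C$ independent of $\sigma$. In case {\rm(P)}, $\beta_l=0$ for $l>n+1$.
\item In case {\rm(P)} with $\sigma\ge\sigma_0>0$, one has $\beta_l\le C(\sigma_0)2^{l+\frac m2-3|n-l|}$.
\item In case {\rm(D)} with $l>n+1$, one has $\beta_l\le C2^{\frac32(m+n)-\frac l2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Case {\rm(P)}.} The $k$-th Fourier coefficient of $B(u,v)$ is the projection on $k^\perp$ of
\[
\sqrt{-1}\sum_{p+q=k}(\hat u(p)\cdot k)\,\hat v(q),
\]
because $\hat u(p)\cdot p=0$. It vanishes for $|k|\ge2^{n+2}$. Put $U(p)=e^{\sigma|p|}|\hat u(p)|$ and $W(q)=e^{\sigma|q|}|\hat v(q)|$. Then $e^{\sigma|k|}|\widehat{B(u,v)}(k)|\le|k|\,(U*W)(k)$. Young's inequality gives $\|U*W\|_{\ell^2}\le C2^{3m/2}$ and $\|U*W\|_{\ell^\infty}\le C$. Since the $l$-th shell has at most $C2^{3l}$ points, (i) follows.

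For (ii), let $p$, $q$ and $k=p+q$ lie in the shells $i$, $j$ and $l$. Put $D=|p|+|q|-|k|\ge0$, and let $h$ be the common distance of $p$ and $q$ from the line $\R k$. Heron's formula for the triangle with sides $|p|,|q|,|k|$ gives
\[
4h^2|k|^2=(2|k|+D)\,D\,(|k|+|p|-|q|)(|k|-|p|+|q|)\le4(2|k|+D)D|p||q|.
\]
Moreover, $\max\{|p|,|q|\}\le|k|+D\le|k|(1+D)$. Consequently,
\begin{equation}\label{tube}
h\le2(1+D)^{3/2}2^{m/2},\qquad 2^{|n-l|}\le2(1+D).
\end{equation}
The component of $k$ orthogonal to $p$ has length $h|k|/|p|$. Thus
\[
|\hat u(p)\cdot k|\le C2^{l-m/2}(1+D)^{3/2}|\hat u(p)|,
\]
and, by the second inequality in \eqref{tube},
\begin{equation}\label{kernel}
e^{\sigma|k|}|\widehat{B(u,v)}(k)|\le C2^{l-\frac m2-3|n-l|}\sum_{p+q=k}(1+D)^{9/2}e^{-\sigma_0D}U(p)W(q).
\end{equation}
Fix $k$ and $r\ge1$. If $1+D\le r$, then one of $p,q$ lies in a cylinder about $\R k$ of length $2^{m+2}$ and radius $2r^{3/2}2^{m/2}\ge1$. There are at most $Cr^34^m$ such pairs. It follows that $\sum(1+D)^9e^{-2\sigma_0D}\le C(\sigma_0)4^m$, where the sum is over the pairs in \eqref{kernel}. Applying the Cauchy-Schwarz inequality in \eqref{kernel}, and summing the squares in $k$, proves (ii).

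\medskip
\emph{Case {\rm(D)}.} If $w=\Delta_lw$, then $\|w\|_{H^r}\le C2^{rl}|w|$. Agmon's inequality gives $\|\nabla^rw\|_{L^\infty}\le C2^{(r+3/2)l}|w|$ for $r=0,1,2$. We obtain (i) by estimating $b(u,w,v)$ with the $L^\infty$-norm on the factor of lowest frequency.

For (iii), put $g=B(u,v)$. The same bounds give $|g|\le C2^{n+3m/2}$ and $\|g\|_{H^1}\le C2^{2n+3m/2}$. Let $w=\Delta_lw$ with $|w|=1$, and $z=A^{-1}w$. Since $g\in H$,
\[
\inprod{g,w}=\inprod{g,-\Delta z}=\int_\Omega\nabla g:\nabla z\,dx-\int_{\partial\Omega}g\cdot\partial_{\mathbf n}z\,dS.
\]
We have $|\nabla z|\le2^{-l}$ and $\|z\|_{H^2}\le C$. The trace inequality $\|g\|_{L^2(\partial\Omega)}^2\le C|g|\,\|g\|_{H^1}$, applied to $g$ and to $\nabla z$, yields
\[
|\inprod{g,w}|\le C2^{2n+\frac32m-l}+C2^{\frac32(m+n)-\frac l2}.
\]
The second term dominates because $n<l$.
\end{proof}

\begin{proposition}\label{bilinear}
Let $(\alpha,\sigma)$ be admissible.
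\begin{enumerate}[label=\rm(\roman*)]
\item There is $K>0$ such that
\begin{equation}\label{BE}
[B(u,v)]_{\alpha,\sigma}\le K[u]_{\alpha+1,\sigma}[v]_{\alpha+1,\sigma}.
\end{equation}
In case {\rm(P)}, $K$ is uniform on compact subsets of $[-3/4,\infty)\times[0,\infty)$ and of $[-5/4,\infty)\times(0,\infty)$. In case {\rm(D)}, it is uniform for $\alpha\in[-3/4,1/4]$.
\item If $(\alpha,\sigma)$ is strictly admissible, then \eqref{BE} holds with $[B(u,v)]_{\alpha+\varep,\sigma}$ on the left, for all small $\varep>0$ and a larger $K$.
\item Except for $\alpha=1/4$ in case {\rm(D)}, $B$ maps $G_{\alpha+1,\sigma}\times G_{\alpha+1,\sigma}$ into $G_{\alpha,\sigma}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $s=2\alpha+2$. With $m,n$ as in Lemma \ref{dyadic},
\[
|\Delta_lB(\Delta_iu,\Delta_jv)|_{\alpha,\sigma}\le C2^\theta|\Delta_iu|_{\alpha+1,\sigma}|\Delta_jv|_{\alpha+1,\sigma},
\]
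where $\theta$ is $(s-2)l-s(m+n)$ plus the exponent supplied by that lemma.

\emph{Terms with $l\le n+1$.} If $s\ge1/2$, we may use Lemma \ref{dyadic}(i), and set $s_*=1/2$. If $\sigma>0$, we may use Lemma \ref{dyadic}(ii), and set $s_*=-1/2$. The value $\theta_*$ of $\theta$ at $s=s_*$ is, respectively,
\[
\tfrac32\min\{m,l\}-\tfrac12(l+m+n)\qquad\text{or}\qquad (m-l)+\tfrac12(n-l)-3|n-l|.
\]
Considering $m\le l$ and $m>l$ separately, we find in both cases that $\theta_*\le1-\frac12(|m-l|+|n-l|)$. With $\delta=s-s_*\ge0$, we have $\theta=\theta_*+\delta(l-m-n)\le\theta_*+\delta-\delta m$. If $0\le2\varep\le\min\{\delta,1/4\}$, then $-\delta m\le-2\varep l+|m-l|/4$. Therefore
\begin{equation}\label{schur}
2^\theta\le C2^{-2\varep l}\,2^{-(|i-l|+|j-l|)/4}.
\end{equation}

\emph{Terms with $l>n+1$.} These occur only in case (D). Write $s=1/2+2\kappa$ with $\kappa\in[0,1]$. Lemma \ref{dyadic}(iii) gives
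\[
2^\theta=c_ic_j,\qquad c_i=2^{-(1-\kappa)(l-i)-\kappa i}\le2^{-(l-i)}+2^{-i}.
\]
The sum over $i,j\le l$ is at most $16$. For $0<\kappa<1$, it is also at most $(l+1)^24^{-l\min\{\kappa,1-\kappa\}}$. For $\kappa=0$, \eqref{schur} holds with $\varep=0$.

Summing over $i,j$ proves (i) and (ii). Part (iii) follows from (ii) for strictly admissible pairs. For $\alpha=\alpha_*$, it follows from \eqref{schur} and Young's inequality for sequences.
\end{proof}

\subsection{Large-time behavior of solutions of the Stokes system}

A positive function $\psi$ is \emph{slow} on $[T,\infty)$ if $\psi(\tau)\le e^{(t-\tau)/4}\psi(t)$ for $T\le\tau\le t$. We call it slow if this holds for some $T$. Constants and the powers $t^{-\lambda}$ are slow.

\begin{lemma}\label{linear}
Let $\alpha(t)\in\R$ and $\sigma(t)\ge0$ be Lipschitz functions with $|\alpha'|+|\sigma'|\le1/4$, and let $\psi$ be slow on $[T,\infty)$. Then, for $t\ge T$,
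\begin{align}
[e^{-(t-T)A}h]_{\alpha(t)+1,\sigma(t)}&\le e^{-3(t-T)/4}[h]_{\alpha(T)+1,\sigma(T)},\label{lin1}\\
[\I_Tg(t)]_{\alpha(t)+1,\sigma(t)}&\le8\psi(t)\esssup_{T<\tau<t}\frac{[g(\tau)]_{\alpha(\tau),\sigma(\tau)}}{\psi(\tau)}.\label{lin2}
\end{align}
\end{lemma}

\begin{proof}
For an eigenvalue $\Lambda\ge1$ and $\tau\le t$, the inequalities $\ln\Lambda\le\Lambda$ and $\sqrt\Lambda\le\Lambda$ give
\[
\Lambda^{\alpha(t)}e^{\sigma(t)\sqrt\Lambda}e^{-(t-\tau)\Lambda}\le\Lambda^{\alpha(\tau)}e^{\sigma(\tau)\sqrt\Lambda}e^{-3(t-\tau)\Lambda/4}.
\]
This proves \eqref{lin1}. For \eqref{lin2}, apply it in the $j$-th shell and use
\[
\int_T^t4^{j+1}e^{-\frac34(t-\tau)4^j}\psi(\tau)\,d\tau\le\psi(t)\int_0^\infty4^{j+1}e^{-\frac12\tau4^j}d\tau=8\psi(t).\qedhere
\]
\end{proof}

\begin{corollary}\label{lincor}
Let $w$ be an $H$-valued solution of $w'+Aw=g$ for large $t$, and let $\psi$ be slow. If $[g(t)]_{\alpha,\sigma}=\bigo(\psi(t))$, then $[w(t)]_{\alpha+1,\sigma}=\bigo(\psi(t))$.
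\end{corollary}

\begin{proof}
Use \eqref{lin2} with $T$ large, and the bound $[e^{-tA}h]_{\alpha+1,\sigma}\le Ce^{-t/2}|h|$ for $t\ge1$.
\end{proof}

\section{Asymptotic estimates for the Leray-Hopf weak solutions}\label{decay}

In the range we consider, the norm of $f$ in $V'$ need not decay, or even stay bounded. Hence the energy inequality alone does not show that $u$ becomes small. We apply it instead to the difference between $u$ and a small solution in the critical space $E_{1/4,0}$.

\begin{lemma}\label{weakstrong}
There is $\varep_0>0$ with the following property. Let $z\in C([T,\infty),H)$ solve \eqref{fnse}, with $\sup_{t\ge T}[z(t)]_{1/4,0}\le\varep_0$.
\begin{enumerate}[label=\rm(\roman*)]
\item The function $z$ is a Leray-Hopf weak solution on $[T,\infty)$, and satisfies the energy equality.
\item If $u$ is a Leray-Hopf weak solution and $t_0\ge T$ is an energy time for $u$, then $w=u-z$ satisfies
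\begin{equation}\label{ws}
|w(t)|^2+\int_{t_0}^t\|w\|^2d\tau\le|w(t_0)|^2\qquad\forall t\ge t_0.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K$ be the constant in \eqref{BE} for the pair $(-3/4,0)$. Choose $\varep_0$ so that $8K\varep_0\le1/2$ and $K_0\varep_0\le1/2$.

(i) Fix $T'>T$ and put $Lv=\I_TB(z,v)$. By \eqref{BE} and \eqref{lin2}, $L$ has norm at most $1/2$ on the bounded $E_{1/4,0}$-valued functions in $C([T,T'],H)$. It also has norm at most $1/2$ on $L^2(T,T';V)$. This follows from \eqref{tri} and the energy estimate $\|\I_Tg\|_{L^2(V)}\le\|g\|_{L^2(V')}$. The function
\[
z_0=z+Lz=e^{-(t-T)A}z(T)+\I_Tf
\]
belongs to both spaces. Hence the series $z=\sum_{n\ge0}(-L)^nz_0$ converges in both, and $z\in L^2(T,T';V)$. By \eqref{tri}, $z'\in L^2(T,T';V')$. The energy equality follows by pairing the equation with $z$.

(ii) The function $\inprod{u,\Pi_Jz}$ is locally absolutely continuous, with derivative
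\[
-2\dinprod{u,\Pi_Jz}-b(u,u,\Pi_Jz)-b(z,z,\Pi_Ju)+\inprod{f,\Pi_J(u+z)}.
\]
Since $[\Pi_Jz]_{1/4,0}\le\varep_0$, \eqref{tri} bounds the two trilinear terms by $\frac12\|u\|^2$ and $\frac12\|z\|\,\|u\|$. They converge as $J\to\infty$ whenever $u(t),z(t)\in V$. We integrate over $(t_0,t)$ and pass to the limit by dominated convergence. Subtracting the resulting identity from the sum of \eqref{energy} and the energy equality for $z$ gives
\[
\frac12|w(t)|^2+\int_{t_0}^t\|w\|^2d\tau\le\frac12|w(t_0)|^2+\int_{t_0}^t\big(b(u,u,z)+b(z,z,u)\big)d\tau.
\]
The last integrand equals $b(w,w,z)$, which is at most $\frac12\|w\|^2$ by \eqref{tri}.
\end{proof}

\begin{theorem}\label{compare}
Let $(\alpha,\sigma)$ be admissible, and suppose $[y(t)]_{\alpha+1,\sigma}\to0$ as $t\to\infty$. Let $u$ be a Leray-Hopf weak solution.
\begin{enumerate}[label=\rm(\roman*)]
\item One has $[u(t)]_{\alpha+1,\sigma}\to0$ as $t\to\infty$.
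\item Let $\psi$ be slow. Let $v$ be an $E_{\alpha+1,\sigma}$-valued $C^1$-function, defined for large $t$, with $[v(t)]_{\alpha+1,\sigma}\to0$. Suppose the equation
\begin{equation}\label{defect}
d'+Ad=f-v'-Av-B(v,v)
\end{equation}
has a solution with $[d(t)]_{\alpha+1,\sigma}=\bigo(\psi(t))$. Then $[u(t)-v(t)]_{\alpha+1,\sigma}=\bigo(\psi(t))$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1. A path of spaces.} For $t\ge0$, let $(\alpha(t),\sigma(t))$ run along the polygon
\[
(-3/4,0)\to(-3/4,\sigma/2)\to(\alpha,\sigma/2)\to(\alpha,\sigma)
\]
with $|\alpha'|+|\sigma'|\le1/4$, and stay at $(\alpha,\sigma)$ from some time $t_*$ on. Each side of the polygon lies in one of the sets in Proposition \ref{bilinear}(i). So \eqref{BE} holds along the path with a single constant $K$. There is also $C_1\ge1$ such that
\begin{equation}\label{pathemb}
C_1^{-1}[h]_{1/4,0}\le[h]_{\alpha(t)+1,\sigma(t)}\le C_1[h]_{\alpha+1,\sigma}\qquad\forall t\ge0.
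\end{equation}

\emph{Step 2. Small solutions.} Put $C_2=2(2C_1+1)$. We claim that there is $\eta_0>0$, with $C_1C_2\eta_0\le\varep_0$, such that the following holds. If
\[
\eta\le\eta_0,\qquad [h]_{1/4,0}\le\eta,\qquad\sup_{t\ge T}[y(t)]_{\alpha+1,\sigma}\le\eta,
\]
then \eqref{fnse} has a solution $z\in C([T,\infty),H)$ with $z(T)=h$ and
\begin{equation}\label{small}
\sup_{t\ge0}[z(T+t)]_{\alpha(t)+1,\sigma(t)}\le C_2\eta.
\end{equation}
Indeed, the equation to be solved is
\[
z(t)=y(t)+e^{-(t-T)A}(h-y(T))-\I_TB(z,z)(t).
\]
Consider the Banach space of functions in $C([T,\infty),H)$ for which the left side of \eqref{small} is finite, with that quantity as norm. By \eqref{lin1} and \eqref{pathemb}, the first two terms on the right together have norm at most $C_2\eta/2$. By \eqref{lin2}, the bilinear map $\I_TB$ has norm at most $8K$. All these terms are continuous in $H$, since they have continuous coefficients and are bounded in $E_{1/4,0}$. The contraction principle proves the claim when $32KC_2\eta_0\le1$. By \eqref{pathemb}, Lemma \ref{weakstrong} applies to $z$.

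\emph{Step 3. Proof of {\rm(i)}.} Let $0<\eta\le\eta_0$ and $\eta'=\eta/(2C_1C_2)$. Choose $T$ so that $[y(t)]_{\alpha+1,\sigma}\le\eta'$ for $t\ge T$. Step 2, with $h=0$, gives a solution $z$ with $[z(t)]_{1/4,0}\le\eta/2$. By \eqref{ws}, $\|u-z\|^2$ is integrable near infinity. Hence there is an energy time $t_1>T$ with $\|u(t_1)-z(t_1)\|\le\eta/2$, and then $[u(t_1)]_{1/4,0}\le\eta$.

Apply Step 2 again, at time $t_1$, with $h=u(t_1)$. By \eqref{ws}, the new solution coincides with $u$ on $[t_1,\infty)$. Thus $[u(t)]_{\alpha+1,\sigma}\le C_2\eta$ for $t\ge t_1+t_*$. Since $\eta$ is arbitrarily small, (i) follows.

\emph{Step 4. Proof of {\rm(ii)}.} The difference $w=u-v$ satisfies
\[
w(t)=d(t)+e^{-(t-T)A}(w(T)-d(T))-\I_T\big(B(w,u)+B(v,w)\big)(t).
\]
Choose $T$ so large that, on $[T,\infty)$, $\psi$ is slow, $[d]_{\alpha+1,\sigma}\le C\psi$, and $8K([u]_{\alpha+1,\sigma}+[v]_{\alpha+1,\sigma})\le1/2$. For $T'>T$, the number $M=\sup_{[T,T']}[w]_{\alpha+1,\sigma}/\psi$ is finite. Lemma \ref{linear}, with constant $\alpha$ and $\sigma$, gives $M\le C'+M/2$, where $C'$ does not depend on $T'$. This proves (ii).
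\end{proof}

\section{Asymptotic expansions}\label{expsec}

Let $0<\mu_1<\mu_2<\cdots$ tend to infinity, and suppose that the set of the $\mu_n$ is closed under $(x,x')\mapsto x+x'$ and $x\mapsto x+1$. Every power expansion can be written with such exponents by inserting zero coefficients. Given $\phi_1,\phi_2,\ldots$, define, as in \cite{CH1},
\begin{equation}\label{xin}
\xi_n=A^{-1}\Big(\phi_n+\chi_n-\sum_{\mu_k+\mu_m=\mu_n}B(\xi_k,\xi_m)\Big).
\end{equation}
Here $\chi_n=\mu_p\xi_p$ if $\mu_p+1=\mu_n$ for some $p$, and $\chi_n=0$ otherwise. Only indices less than $n$ occur in the last two terms.

Let $(\alpha,\sigma)$ be admissible. If $\phi_n\in E_{\alpha,\sigma}$, then $\xi_n\in E_{\alpha+1,\sigma}$, by induction and \eqref{BE}. The same holds with $G$ in place of $E$ whenever Proposition \ref{bilinear}(iii) applies.

\subsection{Finite expansions}

\textbf{(B1)} \emph{The pair $(\alpha,\sigma)$ is admissible, $\lambda>0$, and there are $\phi_n\in E_{\alpha,\sigma}$ such that}
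\[
\Big[f(t)-\sum_{\mu_n<\lambda}\phi_nt^{-\mu_n}\Big]_{\alpha,\sigma}=\bigo(t^{-\lambda}).
\]

\begin{theorem}\label{finite}
Under {\rm(B1)}, every Leray-Hopf weak solution $u$ satisfies
\[
\Big[u(t)-\sum_{\mu_n<\lambda}\xi_nt^{-\mu_n}\Big]_{\alpha+1,\sigma}=\bigo(t^{-\lambda}).
\]
\end{theorem}

\begin{proof}
Corollary \ref{lincor} gives $[y(t)]_{\alpha+1,\sigma}\to0$. Put $v=\sum_{\mu_n<\lambda}\xi_nt^{-\mu_n}$. Then $v'+Av+B(v,v)$ is a finite sum of powers $t^{-\mu_n}$ with coefficients in $E_{\alpha,\sigma}$. For $\mu_n<\lambda$, the coefficient of $t^{-\mu_n}$ is
\[
-\chi_n+A\xi_n+\sum_{\mu_k+\mu_m=\mu_n}B(\xi_k,\xi_m)=\phi_n.
\]
Thus the right side $r$ of \eqref{defect} is $\bigo(t^{-\lambda})$ in $E_{\alpha,\sigma}$. By \eqref{lin2}, $d=\I_Tr$ is $\bigo(t^{-\lambda})$ in $E_{\alpha+1,\sigma}$ when $T$ is large. Now apply Theorem \ref{compare}(ii).
\end{proof}

\subsection{Infinite expansions}

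\textbf{(B2)} \emph{The pair $(\alpha,\sigma)$ is admissible, and $f(t)\sim\sum_{n=1}^\infty\phi_nt^{-\mu_n}$ in $E_{\alpha,\sigma}$.}

\begin{theorem}\label{mainthm}
Under {\rm(B2)}, every Leray-Hopf weak solution $u$ satisfies
\[
u(t)\sim\sum_{n=1}^\infty\xi_nt^{-\mu_n}\quad\text{in }E_{\alpha+1,\sigma},
\]
with $\xi_n$ given by \eqref{xin}. In particular, statement $\mathbf E(\alpha,\sigma)$ is true.
\end{theorem}

\begin{proof}
Apply Theorem \ref{finite} for each $\lambda>0$. For the last assertion, use $G_{\alpha,\sigma}\subset E_{\alpha,\sigma}$ and $E_{\alpha+1,\sigma}\subset G_{\alpha+1-\rho,\sigma}$.
\end{proof}

\subsection{General systems and a necessary and sufficient condition}

\begin{definition}
A \emph{system} $(\psi,\Gamma,\mathfrak A)$ consists of the following objects, all functions being defined for large $t$:
\begin{enumerate}[label=\rm(\roman*)]
\item a positive $C^1$-function $\psi$ with $\psi\to0$ and $\psi'/\psi\to0$;
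\item an additive subgroup $\Gamma$ of $\R$;
\item a complex vector space $\mathfrak A$ of smooth functions, closed under products and differentiation, such that for each $a\in\mathfrak A$ and $\lambda>0$ some derivative $a^{(n)}$ is $\bigo(\psi^\lambda)$.
\end{enumerate}
A \emph{sum in $X$} is a finite sum of terms $e^{i\omega t}a(t)\xi$, with $\omega\in\Gamma$, $a\in\mathfrak A$, and $\xi$ in the complexification of $X$. A function $g$ has an \emph{expansion of order $\lambda$ in $X$} if $\|g\|_X=\bigo(\psi^\mu)$ for some $\mu>0$, and $\|g-p\|_X=\bigo(\psi^\lambda)$ for some sum $p$ in $X$.
\end{definition}

\begin{example}
Power expansions correspond to $\psi=1/t$, $\Gamma=\{0\}$ and $\mathfrak A=\operatorname{span}\{t^{-\mu_n}\}$. For the expansions of \cite{H1}, take $\Gamma=\R$, and let $1/\psi$ be $t$ or an iterated logarithm. The space $\mathfrak A$ is then spanned by the finite products of complex powers of $t$, $\ln t$, $\ln\ln t,\ldots$
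\end{example}

All positive powers of $\psi$ are slow, so Corollary \ref{lincor} applies to them.

\begin{lemma}\label{sums}
Let $(\alpha,\sigma)$ be admissible, and let $w$ be an $H$-valued solution of $w'+Aw=g$ for large $t$. If $g$ has an expansion of order $\lambda$ in $E_{\alpha,\sigma}$, then $w$ has one in $E_{\alpha+1,\sigma}$.
\end{lemma}

\begin{proof}
Given a term $e^{i\omega t}a\xi$, choose $n$ with $a^{(n)}=\bigo(\psi^\lambda)$, and put
\begin{equation}\label{qsum}
q=e^{i\omega t}\sum_{r=0}^{n-1}(-1)^ra^{(r)}(A+i\omega)^{-r-1}\xi.
\end{equation}
This is a sum in $E_{\alpha+1,\sigma}$, and
\[
q'+Aq=e^{i\omega t}a\xi-(-1)^ne^{i\omega t}a^{(n)}(A+i\omega)^{-n}\xi.
\]
Adding over the terms, we obtain a sum $q$ with $[g-q'-Aq]_{\alpha,\sigma}=\bigo(\psi^\lambda)$. Apply Corollary \ref{lincor} to $w-q$, and to $w$.
\end{proof}

\begin{theorem}\label{equiv}
Fix a system and $\lambda>0$. Let $(\alpha,\sigma)$ be admissible, and let $u$ be a Leray-Hopf weak solution.
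\begin{enumerate}[label=\rm(\roman*)]
\item The solution $u$ has an expansion of order $\lambda$ in $E_{\alpha+1,\sigma}$ if and only if $y$ has one. Both do when $f$ has an expansion of order $\lambda$ in $E_{\alpha,\sigma}$.
\item If $(\alpha,\sigma)$ is strictly admissible, then $u$ has an expansion of order $\lambda$ in $G_{\alpha+1,\sigma}$ if and only if $y$ has one.
\end{enumerate}
\end{theorem}

\begin{proof}
For strictly admissible pairs, take $\varep>0$ as in Proposition \ref{bilinear}(ii), with $(\alpha+\varep,\sigma)$ admissible. Otherwise, take $\varep=0$. We first prove the following claim.

\emph{Claim.} If $[u]_{\alpha+1,\sigma}=\bigo(\psi^\mu)$ with $\mu>0$, and $u$ has an expansion of order $\kappa\ge\mu$ in $E_{\alpha+1,\sigma}$, then $y-u$ has an expansion of order $\kappa+\mu$ in $E_{\alpha+1+\varep,\sigma}$.

Indeed, write $u=p+r$, where $p$ is a sum and $[r]_{\alpha+1,\sigma}=\bigo(\psi^\kappa)$. Then $[p]_{\alpha+1,\sigma}=\bigo(\psi^\mu)$. In $E_{\alpha+\varep,\sigma}$, the function $B(p,p)$ is a sum, $B(u,u)=\bigo(\psi^{2\mu})$, and
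\[
B(u,u)-B(p,p)=B(r,u)+B(p,r)=\bigo(\psi^{\kappa+\mu}).
\]
Since $(y-u)'+A(y-u)=B(u,u)$, the claim follows from Lemma \ref{sums}.

If $u$ has an expansion of order $\lambda$, we may assume $\mu\le\lambda$, and the claim gives an expansion for $y$. Conversely, suppose $y$ has an expansion of order $\lambda$, with $[y]_{\alpha+1,\sigma}=\bigo(\psi^\mu)$ and $\mu\le\lambda$. Theorem \ref{compare}(ii), with $v=0$ and $d=y$, gives $[u]_{\alpha+1,\sigma}=\bigo(\psi^\mu)$. So $u$ has an expansion of order $\mu$, with $p=0$. The claim improves an order $\kappa$ to $\min\{\kappa+\mu,\lambda\}$, and finitely many steps reach $\lambda$. The last assertion in (i) is Lemma \ref{sums}.

For (ii), suppose $u$ or $y$ has an expansion of order $\lambda$ in $G_{\alpha+1,\sigma}$. By (i) and the claim, $y-u$ has one in $E_{\alpha+1+\varep,\sigma}\subset G_{\alpha+1,\sigma}$.
\end{proof}

\begin{corollary}\label{noloss}
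Let $(\alpha,\sigma)$ be strictly admissible, and $f(t)\sim\sum\phi_nt^{-\mu_n}$ in $G_{\alpha,\sigma}$. Suppose that, for some $\theta\in(0,1]$, $P\ge0$ and all large $t$,
\begin{equation}\label{holder}
|f(t)-f(\tau)|_{\alpha,\sigma}\le Ct^P(t-\tau)^\theta\qquad\forall\tau\in[t-1,t].
\end{equation}
Then every Leray-Hopf weak solution satisfies $u(t)\sim\sum\xi_nt^{-\mu_n}$ in $G_{\alpha+1,\sigma}$.
\end{corollary}

\begin{proof}
Fix $\lambda>0$. Formula \eqref{qsum} provides a finite sum $q$ of powers $t^{-\mu_n}$, with coefficients in $G_{\alpha+1,\sigma}$, such that $r=f-q'-Aq$ is $\bigo(t^{-2\lambda-P})$ in $G_{\alpha,\sigma}$. The function $r$ also satisfies \eqref{holder}. The geometric mean of these two bounds gives
\[
|r(t)-r(\tau)|_{\alpha,\sigma}\le Ct^{-\lambda}(t-\tau)^{\theta/2}\qquad\forall\tau\in[t-1,t].
\]
By Corollary \ref{lincor}, $d=y-q$ is $\bigo(t^{-\lambda})$ in $E_{\alpha+1,\sigma}$. Moreover,
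\[
d(t)=e^{-A}d(t-1)+A^{-1}(1-e^{-A})r(t)+\int_{t-1}^te^{-(t-\tau)A}(r(\tau)-r(t))\,d\tau.
\]
Since $Ae^{-hA}$ has norm at most $1/h$, each term is $\bigo(t^{-\lambda})$ in $G_{\alpha+1,\sigma}$. Now apply Theorem \ref{equiv}(ii). The coefficients are those of Theorem \ref{mainthm}, by uniqueness.
\end{proof}

\begin{remark}
Theorem \ref{equiv}(ii) and Corollary \ref{noloss} use the gain $\varep>0$. We do not claim them at the endpoints of the admissible range. All the other results of this section include the endpoints.
\end{remark}

\section{Optimality of the expansions}\label{optsec}

\subsection{The space}

We show that a force which is small in $G_{\alpha,\sigma}$ can steer the solution through any small sequence in $E_{\alpha+1,\sigma}$.

\begin{theorem}\label{steer}
Let $(\alpha,\sigma)$ be admissible. There are $\eta,C>0$ with the following property. For any sequence $(g_n)_{n\ge0}$ with $[g_n]_{\alpha+1,\sigma}\le\eta$, there are a force $f$ satisfying {\rm(A)} and a Leray-Hopf weak solution $u$ such that, for all $n\ge0$,
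\[
u(n)=g_n,\qquad |f(t)|_{\alpha,\sigma}\le C\big([g_n]_{\alpha+1,\sigma}+[g_{n+1}]_{\alpha+1,\sigma}\big)\quad\text{for }n\le t<n+1.
\]
\end{theorem}

\begin{proof}
The intervals $J_j=[1-4^{-j},1-4^{-j-1})$, $j\ge0$, partition $[0,1)$. For $h\in E_{\alpha+1,\sigma}$, define
\[
\mathcal Ch(t)=|J_j|^{-1}e^{(1-t)A}\Delta_jh\qquad\text{for }t\in J_j.
\]
In the $j$-th shell we have $(1-t)A\le4$ for $t\in J_j$. Hence
\[
\I_0\mathcal Ch(1)=h,\qquad\sup_{0\le t<1}|\mathcal Ch(t)|_{\alpha,\sigma}\le C[h]_{\alpha+1,\sigma},\qquad\int_0^1|\mathcal Ch|_{-1/2,0}^2\,dt\le C|h|^2.
\]
For $z\in C([0,1],H)$ bounded in $E_{\alpha+1,\sigma}$, put
\[
h_z=g_1-e^{-A}g_0+\I_0B(z,z)(1),\qquad \Phi(z)(t)=e^{-tA}g_0+\I_0\big(\mathcal Ch_z-B(z,z)\big)(t).
\]
Then $\Phi(z)(0)=g_0$ and $\Phi(z)(1)=g_1$. Let $\delta=[g_0]_{\alpha+1,\sigma}+[g_1]_{\alpha+1,\sigma}$. By \eqref{BE} and Lemma \ref{linear}, in the norm $\sup_t[\,\cdot\,]_{\alpha+1,\sigma}$, the map $\Phi$ is a constant term of size at most $C\delta$ plus a bounded quadratic map. For small $\eta$, it has a fixed point of norm at most $2C\delta$. This fixed point solves \eqref{fnse} on $[0,1]$ with $f=\mathcal Ch_z$, and $f$ has the required bound.

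Repeat the construction on each $[n,n+1]$ and concatenate. For small $\eta$, Lemma \ref{weakstrong}(i) shows that the result is a Leray-Hopf weak solution.
\end{proof}

\begin{corollary}\label{optimal}
Let $(\alpha,\sigma)$ be admissible, and let $X$ be a normed space of eigenfunction series. Suppose that, for all forces satisfying {\rm(A)} and $|f(t)|_{\alpha,\sigma}=\bigo(e^{-t})$, every Leray-Hopf weak solution has a power expansion in $X$. Then $E_{\alpha+1,\sigma}\subset X$. In particular, $X$ cannot be $G_{\alpha+1,\sigma}$.
\end{corollary}

\begin{proof}
Given $g$ with $[g]_{\alpha+1,\sigma}\le1$, take $g_n=\eta e^{-n}g$ in Theorem \ref{steer}. Since $u(n)\in X$ for large $n$, we have $g\in X$.
\end{proof}

\begin{remark}
These forces have a power expansion in $G_{\alpha,\sigma}$ with zero coefficients. If $\alpha\ge0$ or $\sigma>0$, they also belong to $L^\infty([0,\infty),H)$. Thus \cite[Theorem 4.3]{CH1} is false for $\rho=0$ under its own hypotheses. Discarding a null set of times does not help. Indeed, if $g\notin G_{\alpha+1,\sigma}$, then $|u(t)|_{\alpha+1,\sigma}\to\infty$ as $t\to n$, by lower semicontinuity of the norm.
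\end{remark}

\subsection{The range}

There are two obstructions outside the admissible range. Below the Sobolev threshold, the solution need not decay at all. In the other cases, its second coefficient may fail to lie in the required space.

\begin{theorem}\label{nodecay}
Let $\alpha<-3/4$, in case {\rm(P)} or {\rm(D)}. There are $\rho\in(0,1)$, a smooth force $f$ and a smooth solution $u$ of \eqref{fnse} on $[0,\infty)$ such that
\[
|f(t)|_{\alpha,0}=\bigo(e^{-t}),\qquad\limsup_{t\to\infty}|u(t)|_{\alpha+1-\rho,0}>0.
\]
\end{theorem}

\begin{proof}
We prescribe $u$ and define $f$ by \eqref{fnse}. Put $s=2\alpha+2<1/2$.

\emph{Step 1. Building blocks.} Fix an open ball $O$, centered at the origin without loss of generality, whose closure lies in $\Omega$ (in a period cell, in case (P)). Gavrilov \cite{Ga} proved that there is a nonzero $U\in C_c^\infty(\R^3)^3$ with $\dv U=0$ and $(U\cdot\nabla)U=-\nabla p$. After a dilation, we may assume that $U$ and $p$ are compactly supported in $O$. Then $B(U,U)=0$. Put $Q=\nabla U+(\nabla U)^{\rm T}$, so that $\dv Q=\Delta U$.

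Let $\zeta_1,\ldots,\zeta_6$ be the vectors $e_a\pm e_b$, $1\le a<b\le3$. For $\zeta_k=e_a\pm e_b$, put $\eta_k=e_a\mp e_b$, and choose $\omega_k$ with $\eta_k\times\omega_k=\zeta_k$. No two $\eta_k$ are parallel. The matrices $\zeta_k\otimes\zeta_k$ form a basis of the symmetric matrices, and their sum is $4I$. Write $Q=\sum q_k\zeta_k\otimes\zeta_k$. Take $0\le\chi\in C_c^\infty(O)$ with $\chi^2>\max_k|q_k|$ on the support of $U$. Then $a_k=(\chi^2+q_k)^{1/2}\in C_c^\infty(O)$. For $N\ge1$, define the divergence-free field
\begin{align*}
W_N&=\frac{\sqrt2}N\curl\sum_ka_k\sin(N\eta_k\cdot x)\,\omega_k\\
&=\sqrt2\sum_k\Big(a_k\cos(N\eta_k\cdot x)\,\zeta_k+\frac1N\sin(N\eta_k\cdot x)\,\nabla a_k\times\omega_k\Big).
\end{align*}
By an \emph{$N$-wave} we mean a sum of a bounded number of terms $c(x)e^{i\kappa\cdot x}$, where $|\kappa|\ge N$ and $c$ stays in a fixed bounded subset of $C_c^\infty(O)$. One integration by parts and interpolation show that an $N$-wave $Z$ satisfies
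\begin{equation}\label{wave}
\|Z\|_{\dot H^{-\delta}(\R^3)}\le CN^{-\delta}\qquad\text{for }0\le\delta\le1.
\end{equation}
The fields $W_N$, $N^{-1}\nabla W_N$ and $U\otimes W_N$ are $N$-waves. Moreover,
\begin{equation}\label{stress}
W_N\otimes W_N=4\chi^2I+Q+N^{-2}Z_0+Z_N,
\end{equation}
where $Z_0\in C_c^\infty(O)$ is fixed and $Z_N$ is an $N$-wave. Finally, for $h,F\in C_c^\infty(O)$ and $0\le\delta\le1$, duality and a cut-off of the test function give
\begin{equation}\label{dual}
|\Lp h|_{-\delta/2,0}\le C\|h\|_{\dot H^{-\delta}},\qquad|\Lp\dv F|_{-(1+\delta)/2,0}\le C\|F\|_{\dot H^{-\delta}}.
\end{equation}

\emph{Step 2. The case $0\le s<1/2$.} Write $h^r(x)=r^{-1}h(x/r)$ for $0<r\le1/N$. Take $\vartheta\in C_c^\infty(0,1)$ with $\vartheta(1/2)=1$, and set
\[
u=\vartheta(t)^2N\,U^r+\vartheta(t)N^{1/2}\,W_N^r.
\]
The viscous term of the first summand is cancelled by the term $Q$ in \eqref{stress}. The divergences of $U\otimes U$ and $\chi^2I$ are gradients. Hence $f=u'+\Lp\dv\big(r^{-2}F(x/r,t)\big)$, where
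\[
F=\vartheta^2N(Z_N+N^{-2}Z_0)+\vartheta^3N^{3/2}(U\otimes W_N+W_N\otimes U)-\vartheta N^{1/2}\nabla W_N.
\]
By \eqref{wave}, $\|F\|_{\dot H^{s-1}}\le CN^{1/2+s}$. Also,
\[
|u'|_{\alpha,0}\le|u'|_{-1/2,0}\le C\|u'\|_{L^{6/5}}\le CNr^{3/2}\le Cr^{1/2}.
\]
Using \eqref{dual} with $\delta=1-s$, and scaling, we obtain
\begin{equation}\label{fsmall}
|f(t)|_{\alpha,0}\le CN^{1/2+s}r^{1/2-s}.
\end{equation}

On the other hand, $\inprod{u(1/2),U^r}\ge cNr$ for large $N$. We have $|U^r|_{-1/2,0}\le C\|U^r\|_{L^{6/5}}\le Cr^{3/2}$ and $\|U^r\|\le Cr^{-1/2}$. By interpolation, $|U^r|_{-\beta,0}\le Cr^{1/2+2\beta}$ for $|\beta|\le1/2$. Taking $\beta=s/2-\rho$, with $0<\rho<1/2$, gives
\begin{equation}\label{ularge}
|u(1/2)|_{\alpha+1-\rho,0}\ge cNr^{1/2-s+2\rho}.
\end{equation}
Choose $r=N^{-\gamma}$ with $\gamma=(3/4+s/2)/(1/2-s)>1$. The right sides of \eqref{fsmall} and \eqref{ularge} become
\[
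CN^{-(1/4-s/2)}\qquad\text{and}\qquad cN^{1/4-s/2-2\gamma\rho}.
\]
Fix $\rho$ so small that the last exponent is positive. Placing a translate of this solution on each interval $[n,n+1]$, with $N=N_n$ growing fast enough, proves the theorem in this case.

\emph{Step 3. The case $s<0$.} Take $\vartheta\in C_c^\infty(-1,1)$ with $\sum_{n\in\Z}\vartheta(t-n)^2=1$. For $L\ge1$, put $N_n=2^{Ln}$ and
\[
u=U+W,\qquad W=\sum_{n\ge0}\vartheta(t-n)W_{N_n}.
\]
Let $t\in[n,n+1]$. The product $W_{N_n}\otimes W_{N_{n+1}}$ is an $N_n$-wave, since $N_{n+1}\ge2N_n$ and all the $\eta_k$ have the same length. By \eqref{stress},
\[
f=W'+AW+\Lp\dv F,
\]
where $F$ is an $N_n$-wave plus a multiple of $Z_0$ of size at most $N_n^{-2}$. Put $\delta=\min\{1,-s\}$. Since $|AW|_{\alpha,0}=|W|_{s/2,0}$, the bounds \eqref{wave} and \eqref{dual} give $|f(t)|_{\alpha,0}\le CN_n^{-\delta}$. This is $\bigo(e^{-t})$ for large $L$. However, $u(t)$ converges weakly to $U\ne0$, so it does not tend to zero in any $G_{\beta,0}$.
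\end{proof}

\begin{theorem}\label{coefficient}
Suppose that $\sigma>0$ and $\alpha<-5/4$ in case {\rm(P)}, or that $\sigma>0$ or $\alpha>1/4$ in case {\rm(D)}. There are $\rho\in(0,1)$ and a smooth $\phi\in G_{\alpha,\sigma}$ with the following property. If $f(t)=0$ for $t<1$ and $f(t)=\phi/t$ for $t\ge1$, then no Leray-Hopf weak solution has a power expansion in $G_{\alpha+1-\rho,\sigma}$.
\end{theorem}

\begin{proof}
It suffices to find $\rho$ and a smooth $\xi$ such that
\begin{equation}\label{bad}
\xi\in G_{\alpha+1,\sigma},\qquad B(\xi,\xi)\notin G_{\alpha-\rho,\sigma}.
\end{equation}
Indeed, take $\phi=A\xi$. Theorem \ref{mainthm}, for the pair $(0,0)$, gives
\[
u(t)=\xi t^{-1}+A^{-1}(\xi-B(\xi,\xi))\,t^{-2}+\bigo(t^{-3})\quad\text{in }H.
\]
Pairing with eigenfunctions shows that any power expansion of $u$ has the same coefficient of $t^{-2}$. By \eqref{bad}, this coefficient is not in $G_{\alpha+1-\rho,\sigma}$.

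\medskip
\emph{Case {\rm(P)}.} Here $s=2\alpha+2<-1/2$. Choose $\rho\in(0,1)$ with $2\rho<-1/2-s$, and suppose no $\xi$ satisfies \eqref{bad}. By polarization, $S(v,w)=B(v,w)+B(w,v)$ maps $G_{\alpha+1,\sigma}\times G_{\alpha+1,\sigma}$ into $G_{\alpha-\rho,\sigma}$. It is separately continuous by the closed graph theorem, and hence bounded. So is its complex bilinear extension.

Let $R\ge2$ be an integer and $N=R^2$. Define
\[
\mathcal X=\Z^3\cap\big([N,2N]\times[0,R]\times[0,R]\big),\qquad\mathcal Y=\Z^3\cap\big([N,2N]\times[3R,4R]\times[0,R]\big).
\]
The sets $\mathcal X$, $\mathcal Y$ and $\mathcal X+\mathcal Y$ each have between $N^2$ and $CN^2$ points. Put $a_p=e_2-(p_2/p_1)e_1$ and $b_q=e_3-(q_3/q_1)e_1$, and consider the divergence-free fields
\[
v=\sum_{p\in\mathcal X}e^{-\sigma|p|}a_pe^{ip\cdot x},\qquad w=\sum_{q\in\mathcal Y}e^{-\sigma|q|}b_qe^{iq\cdot x}.
\]
Their norms in $G_{\alpha+1,\sigma}$ are at most $CN^{s+1}$. For $k\in\mathcal X+\mathcal Y$, the vector $b_k$ is orthogonal to $k$. Therefore
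\[
e^{\sigma|k|}\,\widehat{S(v,w)}(k)\cdot b_k=i\sum_{p+q=k}e^{-\sigma(|p|+|q|-|k|)}\big\{(a_p\cdot q)(b_q\cdot b_k)+(b_q\cdot p)(a_p\cdot b_k)\big\}.
\]
In each term,
\[
a_p\cdot q\ge R,\quad b_q\cdot b_k\ge1,\quad|b_q\cdot p|\le2R,\quad|a_p\cdot b_k|\le1/N,\quad|p|+|q|-|k|\le10.
\]
So each term of the sum is at least $e^{-10\sigma}R/2$. Summing over $k$ gives
\[
\sum_ke^{\sigma|k|}|\widehat{S(v,w)}(k)|\ge cN^{9/2}.
\]
By the Cauchy-Schwarz inequality, $|S(v,w)|_{0,\sigma}\ge cN^{7/2}$. Since $|k|$ is comparable to $N$,
\[
\frac{|S(v,w)|_{\alpha-\rho,\sigma}}{|v|_{\alpha+1,\sigma}|w|_{\alpha+1,\sigma}}\ge cN^{-1/2-s-2\rho}\to\infty\qquad\text{as }R\to\infty.
\]
This contradicts the boundedness of $S$.

\medskip
\emph{Case {\rm(D)}.} Choose $\rho\in(0,1)$ with $G_{\alpha-\rho,\sigma}\subset G_{1/4,0}$. Let $\mathrm d(x)$ be the distance to $\partial\Omega$. Hardy's inequality gives $V\subset L^2(\mathrm d^{-2}dx)$, and interpolation with $H\subset L^2$ gives $G_{1/4,0}\subset L^2(\mathrm d^{-1}dx)$. Thus an element of $G_{1/4,0}$ that is smooth on $\overline\Omega$ vanishes on $\partial\Omega$. It is therefore enough to find a finite sum $\xi$ of eigenfunctions for which $B(\xi,\xi)$ does not vanish on $\partial\Omega$.

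Take $0\ne\varphi\in C_c^\infty(O)$, where $O$ is a ball with $\overline O\subset\Omega$, and put $v=(0,\partial_3\varphi,-\partial_2\varphi)$. We have
\[
B(v,v)=\dv(v\otimes v)+\nabla p,\qquad-\Delta p=\sum_{a,b}\partial_a\partial_b(v_av_b).
\]
Suppose $B(v,v)=0$ on $\partial\Omega$. Then $p$ is harmonic in the connected set $\Omega\setminus\overline O$, and $\nabla p=0$ on $\partial\Omega$. By uniqueness for the Cauchy problem, $p$ is constant in that set. We may thus assume that $p$ has compact support. Testing the equation for $p$ with the harmonic polynomial $x_1^2-x_2^2$ gives $\int v_1^2\,dx=\int v_2^2\,dx$. This is false, because $v_1=0$ and $v_2\ne0$. Hence $B(v,v)$ has a nonzero trace.

The field $v$ lies in the domain of every power of $A$. So $B(\Pi_Jv,\Pi_Jv)\to B(v,v)$ in $H^1(\Omega)^3$, and $\xi=\Pi_Jv$ has the required property for large $J$.
\end{proof}

\begin{theorem}\label{range}
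Let $\alpha\in\R$ and $\sigma\ge0$, in case {\rm(P)} or {\rm(D)}. Statement $\mathbf E(\alpha,\sigma)$ is true if and only if $(\alpha,\sigma)$ is admissible.
\end{theorem}

\begin{proof}
Sufficiency is Theorem \ref{mainthm}. Every pair that is not admissible is covered by Theorem \ref{nodecay} or Theorem \ref{coefficient}. The forces in those theorems belong to $L^\infty_{\rm loc}([0,\infty),H)$ and have power expansions in $G_{\alpha,\sigma}$. The solutions have no power expansion in $G_{\alpha+1-\rho,\sigma}$ for some $\rho\in(0,1)$.
\end{proof}

\begin{remark}
The upper bound $\alpha\le1/4$ in case (D) comes from the boundary conditions built into $\mathcal D(A^\alpha)$. It does not exclude expansions in higher Sobolev spaces $H^m(\Omega)^3$ under assumptions on the time derivatives of $f$. That question is not treated here.
\end{remark}

\end{document}
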